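\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Differential Rigidity of Algebraic Anosov Actions\\ without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Katok and Spatzier on the local
$C^\infty$-rigidity of orbit foliations of algebraic Anosov actions of higher rank
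abelian groups. An elementary estimate of Cauchy type for maps that intertwine two
contractions takes the place of the theory of non-stationary normal forms. Neither
the Montgomery--Zippin theorem nor the theory of normally hyperbolic foliations is
needed. One supplementary assertion of the original theorem, that the orbit
equivalence is $C^1$-close to the identity, turns out to be false for perturbations
that are only $C^1$-small. We give a counterexample, and we prove the assertion under
a bound on finitely many further derivatives.
\end{abstract}

\section{Introduction}

An Anosov flow keeps its orbit structure under perturbation, but as a rule only
topologically. Anosov actions of $\Z^k$ and $\R^k$ with $k\ge2$ behave differently.
Katok and Lewis \cite{KL} found actions by toral automorphisms all of whose
perturbations are smoothly conjugate to them. Katok and Spatzier
\cite[Theorem 1]{KS} then proved smooth rigidity of the orbit foliation for a large
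class of algebraic actions, which includes the Weyl chamber flows.

Their proof begins with the continuous orbit equivalence of Hirsch, Pugh and Shub
\cite{HPS}. Recurrence produces a transitive group of isometries of each coarse
Lyapunov leaf, and the difficulty is to show that this group acts smoothly on the
perturbed leaf. For this they use two theorems on non-stationary normal forms
\cite{GK,Gu}, one on existence and one on centralizers, under a narrow band condition
on the spectrum. A theorem of Montgomery \cite[Section 5.1]{MZ} and elliptic
regularity finish the argument. Normal forms have since been reworked several times
\cite{KaSa,Ka,BEFR}, and later uses of the scheme, such as \cite{FM,Wa}, continue to
rely on them. On tori and nilmanifolds there are other methods, the KAM scheme of
\cite{DK} and the exponential mixing arguments of \cite{FKS,RW}. These prove more in
that setting, but they are longer and do not cover Weyl chamber flows.

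We keep the outline of \cite{KS}, in particular the group of limit isometries and the
final elliptic argument, and remove the machinery. What one needs from normal forms
is that smooth maps which intertwine two contractions and are bounded in $C^0$ are
bounded in $C^\infty$. We prove this directly, by one application of the chain rule
and an interpolation inequality (Lemma~\ref{cauchy}). No polynomials, resonances or
spectral conditions appear. Since the resulting bounds are uniform, a single averaging
replaces Montgomery's theorem (Lemma~\ref{average}). They also give the uniformity
required by the elliptic argument, and the closeness of the orbit equivalence to the
identity. The orbit equivalence and the perturbed leaves come from the contraction
principle (Lemma~\ref{perron}). Beyond calculus we use only invariance of domain,
Poincar\'e recurrence, the closed subgroup theorem, the interpolation inequality
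(\ref{interp}), and $L^2$ elliptic regularity.

Lemma~\ref{perron} is Perron's method in the form given by Irwin \cite{Ir}.
Lemma~\ref{average} is an easy case of the results of \cite{BM}, and its proof uses
Bochner's averaging device \cite{Bo}. The gain on high derivatives behind
Lemma~\ref{cauchy} goes back to Sternberg \cite{St}; in \cite{GK,KaSa,Ka} it is used
to remove the remainder once a Taylor polynomial has been normalized. The new point
is to apply it to the intertwining map itself and to absorb the other terms by
interpolation, as in an inequality of Lasota--Yorke type. We have not seen this done
elsewhere. We do not revisit the applications to lattices in \cite{KS}.

All foliations below are $C^\infty$. As in \cite{KS}, two foliations are
\emph{$C^1$-close} if their tangent distributions are. An \emph{orbit equivalence}
is a homeomorphism which carries the leaves of one foliation onto those of another. A
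foliation is \emph{locally $C^\infty$-rigid} if it is carried to every sufficiently
$C^1$-close foliation by a $C^\infty$ diffeomorphism.

\section{Algebraic Anosov actions of $\R^k$}

\subsection{The results}

Let $H$ be a connected Lie group, $\Lambda$ a cocompact lattice, and $P=H/\Lambda$
with its Haar measure. Let $A\cong\R^k$ be a subgroup of $H$, written
multiplicatively, and $C$ a compact subgroup commuting with $A$. An \emph{algebraic
action} $\rho$ on a manifold $M$ is a finite factor of the action of $A$ on
$C\backslash P$. Thus there is an $A$-equivariant submersion $\pi:P\to M$ whose fibers
are finite unions of $C$-orbits. The \emph{linear part} of $\rho$ is the adjoint
representation of $A$ on $\mathfrak h/\mathfrak c$. The action is \emph{Anosov} if it
is locally free and some element is normally hyperbolic to the orbit foliation $\cO$.

The logarithms of the moduli of the eigenvalues of $\Ad(a)$ define homomorphisms
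$\chi:A\to\R$. We call the nonzero ones \emph{exponents}. For an Anosov action,
\[
\mathfrak h=\mathfrak c\oplus\mathfrak a\oplus E,\qquad E=\bigoplus_\chi E_\chi ,
\]
where $E_\chi$ is the Lyapunov space of the exponent $\chi$. A \emph{coarse Lyapunov
space} $V$ is the sum of the $E_{\chi'}$ over the positive multiples $\chi'$ of one
exponent. It is a nilpotent subalgebra, and the sets $\pi(\exp(V)p)$ are the leaves of
a foliation $\cW_V$ of $M$. The $\cW_V$ are the smallest nontrivial intersections of
stable foliations, which are called maximal intersections in \cite{KS}. The hypothesis
of \cite[Theorem 1]{KS} therefore reads:

\begin{itemize}
\item[(E)] For each coarse Lyapunov space $V$ there is a one-parameter subgroup
$\{b^t\}$ of $A$ such that the exponents in $V$ vanish on $b$, and almost every leaf of
$\cW_V$ lies in an ergodic component of $\rho(b^t)$.
\end{itemize}

Let $\ell\ge2$ be the least integer greater than every ratio $\chi'/\chi$ of positively
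proportional exponents, the ratio $1$ included.

\begin{Theorem}\label{main}
Let $\rho$ be an algebraic Anosov action of $\R^k$, $k\ge2$, which has semisimple linear
part and satisfies {\rm(E)}. Then every foliation $\cR$ sufficiently $C^1$-close to $\cO$
is the image of $\cO$ under a $C^\infty$ diffeomorphism $\phi$ with the following
properties.
\begin{itemize}
\item[\rm(i)] Every orbit equivalence from $\cO$ to $\cR$ which is $C^0$-close to the
identity sends each $x$ into the plaque of $\phi(x)$. So it induces the same map on
leaves as $\phi$.
\item[\rm(ii)] As $\cR\to\cO$ in $C^1$, the map $\phi$ and its derivative along $\cO$
tend uniformly to the identity.
\item[\rm(iii)] If moreover $T\cR$ stays bounded in $C^\ell$, then $\phi\to\id$ in $C^1$.
\end{itemize}
\end{Theorem}

Since $k\ge2$, every exponent vanishes on some nontrivial one-parameter subgroup. This
gives the most familiar case.

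\begin{Corollary}
Theorem~\ref{main} applies to every algebraic Anosov action of $\R^k$, $k\ge2$, with
semisimple linear part whose nontrivial one-parameter subgroups are all ergodic.
\end{Corollary}

Weyl chamber flows on irreducible compact quotients are of this kind, and for them
$\ell\le3$.

Theorem~\ref{main} differs from \cite[Theorem 1]{KS} in one respect: there, the
conclusion of (iii) is asserted with no bound on higher derivatives. In that form it
is not true.

\begin{Proposition}\label{example}
There are an action as in Theorem~\ref{main}, with $\ell=2$, and foliations
$\cR_n\to\cO$ in $C^1$, such that no sequence of orbit equivalences from $\cO$ to $\cR_n$
tends to the identity in $C^1$.
\end{Proposition}

\subsection{Proof of Theorem~\ref{main}}

We first prove three lemmas about local maps, and then construct a transitive group of
isometries of a typical leaf of $\cW_V$. After that we turn to the perturbation. Steps 1
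and 2 produce a continuous conjugacy $\psi$ between the holonomies of $\cO$ and $\cR$ in
the direction $V$. Step 3 shows that $\psi$ carries the isometries to maps with uniformly
bounded derivatives. Step 4 deduces that $\psi$ is smooth, and Steps 5 and 6 return to $M$.

\subsubsection{Preliminaries on local maps}

Balls are closed and centered at the origin of a finite dimensional normed space, and
$\|\cdot\|$ denotes the supremum norm. A family of maps is \emph{uniformly smooth} if its
members are $C^\infty$ on a common ball and, for each $m$, have bounded $C^m$ norms.
By the Arzel\`a--Ascoli theorem, uniform limits of such maps satisfy the same bounds.
On a fixed ball one has the Landau--Kolmogorov inequality \cite[Appendix A]{Ho}
\begin{equation}\label{interp}
\|D^jh\|\le c\,\|h\|^{1-j/m}\bigl(\|h\|+\|D^mh\|\bigr)^{j/m},\qquad 0<j<m .
\end{equation}
The letter $c$ stands for a constant which may change from line to line.

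\begin{Lemma}[Cauchy estimate]\label{cauchy}
Let $\alpha$ be a homeomorphism of a compact metric space $X$ which preserves a
probability measure of full support. Let $B\subset\R^d$ and $B'\subset\R^{d'}$ be balls.
Let $f_x:B\to B$ and $g_x:B'\to\R^{d'}$ be uniformly smooth families fixing $0$, with
$\|Df_x\|\le\lambda<1$ and $\|Dg_x\|\le\nu$. Let $h_x:B\to B'$ fix $0$, be jointly
continuous in $x$ and its argument, and satisfy
\begin{equation}\label{intertwine}
h_x=g_x\circ h_{\alpha x}\circ f_x .
\end{equation}
Suppose that $h_x$ is $C^\infty$ near $0$ for almost every $x$. Then the family $(h_x)$ is
uniformly smooth on $B$, with bounds that depend only on the bounds for $f_x$ and $g_x$
and on a common modulus of continuity of the $h_x$ at $0$.

More precisely, let $m\ge2$ and $\nu\lambda^m<1$. There are $\eps,c>0$, depending only on
$m,\lambda,\nu$, the balls, and the $C^m$ bounds for $f_x$ and $g_x$, with this property:
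if $\delta\le\eps$ and $|h_x(z)|\le\eps$ for all $x$ and all $|z|\le\delta$, then
\begin{equation}\label{estimate}
\|D^mh_x(z)\|\le c\,\eps\,\delta^{-m}\qquad\text{for } |z|\le\delta .
\end{equation}
\end{Lemma}

\begin{proof}
The $C^m$ norms of $h_x$ on a ball are controlled by suprema of difference quotients, so
no problem of measurability arises. By Poincar\'e recurrence, for almost every $x$ there
is a ball on which $h_{\alpha^nx}$ is smooth for infinitely many $n$. Iterate
(\ref{intertwine}) $n$ times. For large $n$ the inner maps send $B$ into that ball. So
$h_x$ is smooth on all of $B$, for $x$ in an invariant set of full measure. For the moment
we consider only such $x$.

Rescale the source by $\delta$ and the target by $\eps$:
\[
F_x(z)=\delta^{-1}f_x(\delta z),\qquad
G_x(z)=\eps^{-1}g_x(\eps z),\qquad
H_x(z)=\eps^{-1}h_x(\delta z).
\]
On unit balls we have $H_x=G_x\circ H_{\alpha x}\circ F_x$ and $\|H_x\|\le1$. The bounds
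$\lambda$ and $\nu$ on first derivatives are unchanged, while the derivatives of $F_x$ and
$G_x$ of orders $2,\dots,m$ are at most $c\eps$. Put $N(x)=1+\|D^mH_x\|$. By (\ref{interp}),
\[
\|D^jH_x\|\le c\,N(x)^{j/m},\qquad 1\le j\le m .
\]
Now expand $D^m(G_x\circ H_{\alpha x}\circ F_x)$ by the chain rule. One term is
$DG_x\cdot D^mH_{\alpha x}\cdot(DF_x)^{\otimes m}$, of norm at most
$\nu\lambda^mN(\alpha x)$. Every other term contains a derivative of $F_x$ or $G_x$ of order
at least two, and the orders of the derivatives of $H_{\alpha x}$ in it add up to at most
$m$. Such a term is at most $c\eps N(\alpha x)$. Thus
\[
N(x)\le1+(\nu\lambda^m+c\eps)\,N(\alpha x).
\]
Choose $\eps$ so that $\vartheta=\nu\lambda^m+c\eps<1$. Then
$N(x)\le(1-\vartheta)^{-1}+\vartheta^nN(\alpha^nx)$ for all $n$. Recurrence gives
$\liminf N(\alpha^nx)<\infty$, hence $N(x)\le(1-\vartheta)^{-1}$, almost everywhere. This is
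(\ref{estimate}).

For each large $m$ a suitable $\delta$ exists, by continuity. Interpolation bounds the
lower derivatives on the ball of radius $\delta$, and a fixed number of iterations of
(\ref{intertwine}) extends the bounds to $B$. Finally, the points $x$ considered so far are
dense, so all the bounds pass to every $x\in X$.
\end{proof}

\begin{Lemma}[Averaging]\label{average}
Let a second countable Lie group $G$ act smoothly and transitively on $\R^d$. Let $\psi$ be
a homeomorphism between neighborhoods of $0$, with $\psi(0)=0$. Suppose that the maps
$h_g=\psi\circ g\circ\psi^{-1}$, for $g$ near the identity, form a uniformly smooth family.
Then $\psi$ is a $C^\infty$ diffeomorphism near $0$.
\end{Lemma}

\begin{proof}
The map $g\mapsto h_g$ is continuous in $C^0$, hence in every $C^m$ by (\ref{interp}). Let
$dg$ be a right Haar measure. Choose a smooth $\eta\ge0$ of integral one, supported so near
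the identity that $\|Dh_g(0)-I\|\le1/2$ on its support. Then $F=\int\eta(g)\,h_g\,dg$ is a
$C^\infty$ diffeomorphism near $0$. By transitivity we may write $w=s(w)\cdot0$ for $w$ near
$0$, with $s$ a smooth map into $G$. Then
\[
F(\psi(w))=\int\eta(g)\,\psi(g\cdot w)\,dg
=\int\eta\bigl(g\,s(w)^{-1}\bigr)\,\psi(g\cdot0)\,dg ,
\]
and the right side is smooth in $w$. So $\psi$ is smooth near $0$. The relation
$\psi\circ g=h_g\circ\psi$ shows that its rank is constant there. Since $\psi$ is injective,
this rank is $d$.
\end{proof}

\begin{Lemma}[Bounded orbits]\label{perron}
Let $S=S^-\oplus S^+$ be an invertible linear map of $U=U^-\oplus U^+$, with the maximum
norm, such that $\|S^-\|<1$ and $\|(S^+)^{-1}\|<1$. Let $f_n:B\to U$ be a uniformly smooth
sequence with $\|f_n-S\|_{C^1}\le\eps$, where $\eps$ is small in terms of $S$ and the ball
$B$. Call a sequence in $B$ an orbit if $z_{n+1}=f_n(z_n)$.
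\begin{itemize}
\item[\rm(a)] There is exactly one orbit $(z_n)_{n\in\Z}$, and $\sup|z_n|=O(\eps)$.
\item[\rm(b)] For $w\in B\cap U^-$ there is exactly one orbit $(z_n)_{n\ge0}$ with $z_0^-=w$.
The map $\zeta(w)=z_0$ is smooth and $O(\eps)$-close in $C^1$ to the inclusion. Its $C^m$
norm is bounded in terms of $S$, $B$ and the $C^m$ norms of the $f_n$.
\end{itemize}
\end{Lemma}

\begin{proof}
With $R_n=f_n-S$, the equations for an orbit are
\[
z_{n+1}^-=S^-z_n^-+R_n^-(z_n),\qquad
z_n^+=(S^+)^{-1}\bigl(z_{n+1}^+-R_n^+(z_n)\bigr),
\]
together with $z_0^-=w$ in case (b). The right sides define a contraction of the set of
sequences in $B$, with the supremum norm. It is smooth in the sequence and in $w$, with
derivatives bounded in terms of those of the $f_n$, and it is $O(\eps)$-close in $C^1$ to the
contraction for $R_n=0$. All assertions follow from the contraction principle with
parameters.
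\end{proof}

\subsubsection{Isometries of coarse Lyapunov leaves}

For $\gamma\in CA$ put $\sigma(\gamma)=\Ad(\gamma)|_E$. Since the linear part is semisimple
and $C$ is compact and commutes with $A$, each $E_\chi$ has a $C$-invariant Euclidean norm
in which $\sigma(a)$ is $e^{\chi(a)}$ times an isometry for all $a\in A$. We give $E$ the
maximum of these norms.

Call $a\in A$ \emph{regular} if no exponent vanishes on it, and let $E_a^-$ be the sum of the
$E_\chi$ with $\chi(a)<0$. If $\chi'$ is not a positive multiple of $\chi$, some regular $a$
has $\chi(a)<0<\chi'(a)$. So every coarse Lyapunov space is a finite intersection of spaces
$E_a^-$ with $a$ regular, and these $a$ may be taken as near the identity as we like.

Fix a coarse Lyapunov space $V$, take $b$ from (E), and set $L=C\cdot\{b^t:t\in\R\}$. Then
$\sigma(L)$ acts on $V$ by isometric automorphisms, so $K=\overline{\sigma(L)|_V}$ is a
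compact group. For $v,w\in V$ we write $vp=\exp(v)p$, and $v*w$ for the Campbell--Hausdorff
product. The maps
\[
w\mapsto\kappa(w)*v,\qquad\kappa\in K,\ v\in V,
\]
form a Lie group $K\ltimes V$ of diffeomorphisms of $V$. The next lemma follows
\cite[Section 2.2.3, Step 4]{KS}. It is the only place where ergodic components are used.

\begin{Lemma}\label{group}
For almost every $p\in P$ the following set $G_p$ is a closed subgroup of $K\ltimes V$ which
is transitive on $V$. It consists of the maps $w\mapsto\kappa(w)*v$ for which there are
$\gamma_n\in L$ with $\gamma_np\to vp$ and $\sigma(\gamma_n)|_V\to\kappa$.
\end{Lemma}

\begin{proof}
Fix $q\in P$ and let $f(p)=\operatorname{dist}(Lp,q)$. This Borel function is
$L$-invariant. It is continuous along the orbits of $\exp V$, because
$\gamma vp=(\sigma(\gamma)v)\gamma p$ and $|\sigma(\gamma)v|=|v|$. The finite set
$f(\pi^{-1}x)$ is a $\rho(b^t)$-invariant function of $x\in M$. By (E) and Fubini's theorem,
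for almost every $p$ the continuous function $v\mapsto f(vp)$ has almost all its values in one
finite set. Hence it is constant. Letting $q$ run through a countable dense set, we get
$\overline{Lvp}=\overline{Lp}$ for almost every $p$ and all $v$. Fix such a $p$. As
$vp\in\overline{Lp}$ and $K$ is compact, $G_p\cdot0=V$.

Let $Z\subset K\times P$ be the closure of $\{(\sigma(\gamma)|_V,\gamma p):\gamma\in L\}$. Then
$G_p=\{(\kappa,v):(\kappa,vp)\in Z\}$, which is closed. Let $(\kappa,v)$ and $(\kappa',v')$ be in
$G_p$, and choose $\gamma_n$ for $(\kappa,v)$. The points
$(\sigma(\gamma_n)\kappa',\gamma_nv'p)$ lie in $Z$ and tend to
$(\kappa\kappa',(\kappa(v')*v)p)$. So $G_p$ is closed under composition. Given $g\in G_p$,
choose $g'\in G_p$ with $g'(0)=g^{-1}(0)$. Then $gg'$ lies in the compact group $K$, so its
inverse is a limit of its positive powers. Therefore $g^{-1}=g'(gg')^{-1}\in G_p$.
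\end{proof}

\subsubsection{Construction and smoothness of the orbit equivalence}

In this subsection ``small'' and ``near'' refer to bounds that depend only on $\rho$, unless
we say otherwise. We take $\cR$ as $C^1$-close to $\cO$ as these bounds require. Limits marked
$(\cR\to\cO)$ refer to the $C^1$ topology on foliations and are uniform in all base points.

For $p\in P$ define a transversal to $\cO$ by $\iota_p(z)=\pi(\exp(z)p)$, with $z\in E$ small.
The map $(a,z)\mapsto\rho(a)\iota_p(z)$ is a chart of uniform size at $\pi p$. In it the
plaques of $\cO$ are horizontal and those of $\cR$ are graphs. Sliding along the plaques of
$\cR$ to the transversal defines a submersion $\pr_p$ from a neighborhood of $\pi p$ to $E$, with
$\pr_p\circ\iota_p=\id$. For $\pi q$ near $\pi p$, the holonomy
\[
T_{q,p}=\pr_q\circ\iota_p\qquad\text{satisfies}\qquad
\pr_q=T_{q,p}\circ\pr_p,\quad T_{q',q}\circ T_{q,p}=T_{q',p}
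\]
on small balls. A superscript $0$ marks the same objects for $\cR=\cO$. All these maps are
obtained by solving ordinary differential equations. So they are smooth jointly in $p$, $q$
and their argument, they tend in $C^1$ to the unperturbed maps $(\cR\to\cO)$, and a $C^m$ bound
on $T\cR$ bounds their $C^m$ norms. Directly from the definitions,
\begin{equation}\label{model}
T^0_{\gamma p,p}=\sigma(\gamma),\qquad T^0_{p,vp}(w)=w*v ,
\end{equation}
when $\gamma\in C$ or $\gamma\in A$ is small, and when $v,w\in V$ are small.

\step{Step 1: A continuous conjugacy of holonomies.}
Fix a small regular $a$ and apply Lemma~\ref{perron}(a) to $f_n=T_{a^{n+1}p,a^np}$. Call the
small orbit $(z_n)$, and put $u(p)=z_0$. Uniqueness shows that $z_n=u(a^np)$ and that $u$ is
continuous. Also $u\to0$ $(\cR\to\cO)$. Suppose that $\pi q=\rho(a')\pi p$ with $a'$ small. The
same relation holds between $a^nq$ and $a^np$, so $T_{a^nq,a^np}(z_n)$ is a small orbit for $q$.
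Hence
\begin{equation}\label{invariant}
u(q)=T_{q,p}(u(p)).
\end{equation}

Choose a Riemannian metric on $M$, and let $D_y$ be the small geodesic disc normal to $\cO$ at
$y$. For $y$ near $\pi p$ and $z$ small, let $\Xi_p(y,z)$ be the point of $D_y$ at which
$\pr_p=z$. By the implicit function theorem $\Xi$ is smooth in all variables, and $\Xi\to\Xi^0$
in $C^1$ $(\cR\to\cO)$. Define
\[
\phi(\pi p)=\Xi_p(\pi p,u(p)).
\]
By (\ref{invariant}) this depends only on $\pi p$, and $\phi$ maps plaques of $\cO$ into plaques of
$\cR$. It is continuous, and $\phi\to\id$ uniformly $(\cR\to\cO)$.

Let $\phi'$ be any orbit equivalence near the identity. The path
$t\mapsto\phi'(\rho(a^t)\pi p)$, $0\le t\le1$, stays in one leaf of $\cR$. On it $\pr_p$ takes
countably many values, and so is constant. It follows that $\pr_{a^np}\phi'(\pi(a^np))$ is a
small orbit. Thus $\pr_p\phi'(\pi p)=u(p)$, which proves (i).

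Now put $\Psi_p=\pr_p\circ\phi\circ\iota_p$. This is continuous jointly in $p$ and its argument,
$\Psi_p(0)=u(p)$, and $\Psi_p\to\id$ uniformly $(\cR\to\cO)$. Since $\phi$ respects plaques,
\begin{equation}\label{conj}
\Psi_q\circ T^0_{q,p}=T_{q,p}\circ\Psi_p ,\qquad
\phi(y)=\Xi_p\bigl(y,\Psi_p(\pr_p^0y)\bigr).
\end{equation}

Each $\Psi_p$ is injective on a small ball. Indeed, suppose that $\Psi_p(z)=\Psi_p(z')$. Put
$q=\exp(z)p$ and $z''=T^0_{q,p}(z')$. Then $\Psi_q(z'')=\Psi_q(0)$ by (\ref{conj}). Such an
equality forces $|z''|\le2\sup\|\Psi-\id\|$, which is far smaller than the ball on which
(\ref{conj}) holds. So we can apply (\ref{conj}) again, and obtain the same equality for
$a^{\pm1}q$ and $\sigma(a)^{\pm1}z''$. By induction the whole $\sigma(a)$-orbit of $z''$ is
bounded. Hence $z''=0$ and $z'=z$.

\step{Step 2: The perturbed coarse Lyapunov leaves.}
Let $U$ be a sum of Lyapunov spaces, $\Pi_U$ the projection onto it along the others, and $U_r$
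its ball of radius $r$, where $r$ is fixed and small. Put
\[
\psi^U_p=\Pi_U\bigl(\Psi_p-u(p)\bigr)\big|_U .
\]
This map fixes $0$, and tends uniformly to the identity $(\cR\to\cO)$. Call $U$ \emph{good} if there
is a uniformly smooth family $\theta_p:U_r\to E$, tending in $C^1$ to the inclusion $(\cR\to\cO)$,
such that
\begin{equation}\label{graph}
\Psi_p=\theta_p\circ\psi_p^U\qquad\text{on }U_{r/2}.
\end{equation}
In that case the maps $\tau_{q,p}=\Pi_U\bigl(T_{q,p}\circ\theta_p-u(q)\bigr)$ are uniformly smooth,
and (\ref{conj}) gives
\begin{equation}\label{leafconj}
\psi^U_q\circ T^0_{q,p}=\tau_{q,p}\circ\psi^U_p\qquad\text{on }U_{r/2},
\text{ whenever $T^0_{q,p}$ maps $U_{r/2}$ into $U$.}
\end{equation}

The space $E$ is good, with $\theta_p(z)=u(p)+z$. We claim that if $U$ is good and $a$ is small and
regular, then $U'=U\cap E_a^-$ is good. The maps $\tau_{ap,p}$ tend to $\sigma(a)|_U$ in $C^1$
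$(\cR\to\cO)$. So Lemma~\ref{perron}(b) applies to $f_n=\tau_{a^{n+1}p,a^np}$ and gives a uniformly
smooth family $\zeta_p:U'_r\to U_r$. For $w\in U'_{r/2}$ the sequence $\psi^U_{a^np}(\sigma(a)^nw)$,
$n\ge0$, stays in $U_r$, and it is an orbit by (\ref{leafconj}). Therefore
$\psi_p^U(w)=\zeta_p(\psi_p^{U'}(w))$, and $\theta_p\circ\zeta_p$ serves for $U'$.

After finitely many such steps we find that every coarse Lyapunov space $V$ is good. The construction
also shows that a $C^m$ bound on $T\cR$ bounds the $C^m$ norms of $\theta_p$ and $\tau_{q,p}$.

Fix $V$ and write $\psi_p=\psi_p^V$. By (\ref{graph}) and Step 1, $\psi_p$ is injective. By invariance
of domain, $(p,w)\mapsto(p,\psi_p(w))$ is an open embedding near $P\times\{0\}$. As $P$ is compact, the
inverses $\psi_p^{-1}$ are defined on a common ball and are jointly continuous.

\step{Step 3: The isometries become uniformly smooth maps.}
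In this step and the next $\cR$ is fixed, and the radii of balls may depend on it. Take a small regular
$a$ with $V\subset E_a^-$. By (\ref{model}) and (\ref{leafconj}), on a common ball
\[
f_p:=\tau_{ap,p}=\psi_{ap}\circ\sigma(a)\circ\psi_p^{-1},\qquad
g_p:=\tau_{p,ap}=f_p^{-1}.
\]
Both families are uniformly smooth. Also $\|Df_p\|\le\lambda<1$, because $f_p$ is $C^1$-close to
$\sigma(a)|_V$. For $\gamma\in L$ consider
\[
h_{\gamma,p}=\psi_{\gamma p}\circ\sigma(\gamma)\circ\psi_p^{-1}.
\]
Since $\sigma(\gamma)$ is an isometry of $V$, these maps are defined on one ball and are equicontinuous,
for all $\gamma$ and $p$ together. Each of them is smooth near $0$: write $\gamma$ as a product of an
element of $C$ and small elements of $A$, and use (\ref{leafconj}) for each factor. Finally, $a$ commutes
with $\gamma$, so
\[
h_{\gamma,p}=g_{\gamma p}\circ h_{\gamma,ap}\circ f_p .
\]
Apply Lemma~\ref{cauchy} for each $\gamma$, with $X=P$ and $\alpha=a$. The data on which its bounds depend
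are independent of $\gamma$. So the whole family $\{h_{\gamma,p}:\gamma\in L,\ p\in P\}$ is uniformly smooth.

\step{Step 4: Smoothness along coarse Lyapunov leaves.}
Let $p$ be as in Lemma~\ref{group}. By the closed subgroup theorem $G_p$ is a Lie group acting smoothly on
$V$. Let $g(w)=\kappa(w)*v$ be an element of $G_p$ near the identity, and let $\gamma_n$ be a sequence which
defines it. By (\ref{model}) and (\ref{leafconj}),
\[
\psi_p\circ g\circ\psi_p^{-1}
=\tau_{p,vp}\circ\bigl(\psi_{vp}\circ\kappa\circ\psi_p^{-1}\bigr)
=\tau_{p,vp}\circ\lim_{n\to\infty}h_{\gamma_n,p},
\]
where the limit is uniform. By Step 3 these maps form a uniformly smooth family. Lemma~\ref{average} now
shows that $\psi_p$ is a $C^\infty$ diffeomorphism near $0$.

This holds for almost every $p$. But
\begin{equation}\label{twice}
\psi_p=g_p\circ\psi_{ap}\circ\sigma(a),\qquad
\psi_p^{-1}=\sigma(a)^{-1}\circ\psi_{ap}^{-1}\circ f_p ,
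\end{equation}
and both equations have the form (\ref{intertwine}). By Lemma~\ref{cauchy}, the families $(\psi_p)$ and
$(\psi_p^{-1})$ are uniformly smooth over all $p\in P$. In particular $\Psi_p|_V=\theta_p\circ\psi_p$ is
uniformly smooth, and $D\psi_p(0)$ is invertible for every $p$.

\step{Step 5: The map $\phi$ is a diffeomorphism.}
Choose a basis $X_1,\dots,X_d$ of $\mathfrak h$, each member of which lies in $\mathfrak c$, in
$\mathfrak a$, or in a coarse Lyapunov space. Regard the $X_i$ as vector fields on $P$. For $q=\exp(tX_i)p$
with $t$ small, (\ref{conj}) gives
\[
u(q)=
\begin{cases}
T_{q,p}\bigl(\Psi_p(tX_i)\bigr)&\text{if }X_i\in E,\\
T_{q,p}\bigl(u(p)\bigr)&\text{otherwise.}
\end{cases}
\]
By Step 4 this is smooth in $t$, with derivatives bounded uniformly in $p$. So the distributions $X_i^mu$ are
bounded functions for all $m$. The operator $\sum_iX_i^{2m}$ is elliptic of order $2m$ and maps $u$ into $L^2$.
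By elliptic regularity \cite[Chapter 5]{Ta}, $u$ lies in the Sobolev space $W^{2,2m}$ of functions with $2m$
derivatives in $L^2$. As $m$ is arbitrary, $u$ is $C^\infty$. Hence so are $\phi$ and $\Psi_p$.

Differentiate the second formula of (\ref{conj}) at $y=\pi p$. Since $D\pr_p^0$ vanishes on $T\cO$, since
$\Xi\to\Xi^0$ in $C^1$, and since $\Xi_p^0(y,\pr^0_py)=y$, the derivative of $\phi$ along $\cO$ tends to the
identity $(\cR\to\cO)$. This proves (ii), and shows that $D\phi$ maps $T\cO$ isomorphically onto $T\cR$.

The map induced by $D\phi$ on the quotients is $D\Psi_p(0)$. It sends each coarse Lyapunov space $V$
isomorphically onto $D\theta_p(0)V$, which is close to $V$. These images span $E$, so $D\Psi_p(0)$ is invertible.
Thus $\phi$ is a local diffeomorphism of the compact connected manifold $M$, hence a covering. Being homotopic to
the identity, it is a diffeomorphism. It carries $T\cO$ to $T\cR$, and therefore $\cO$ to $\cR$.

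\step{Step 6: Closeness to the identity.}
Let $\cR\to\cO$ in $C^1$ with $T\cR$ bounded in $C^\ell$. We apply the quantitative part of Lemma~\ref{cauchy} to the
first equation of (\ref{twice}), which holds on the fixed ball $V_{r/2}$, with $m=\ell$. The maps $g_p$ are bounded in
$C^\ell$ and tend to $\sigma(a)^{-1}|_V$ in $C^1$. The definition of $\ell$ gives
\[
\|\sigma(a)^{-1}|_V\|\cdot\|\sigma(a)|_V\|^\ell<1 .
\]
So the lemma supplies $\eps$ and $c$ independent of $\cR$. Since $\psi_p\to\id$ uniformly, we may take
$\delta=\eps/2$. Then $D^\ell\psi_p$ is bounded on a fixed ball, uniformly in $p$ and $\cR$. Inequality (\ref{interp}),
applied to $\psi_p-\id$, yields $D\psi_p(0)\to I$. As this holds for each $V$, we get $D\Psi_p(0)\to I$. The second
formula of (\ref{conj}) now shows that $\phi\to\id$ in $C^1$. This proves (iii) and completes the proof of
Theorem~\ref{main}. \qed

\subsection{Proof of Proposition~\ref{example}}

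We conjugate the action by a map which changes scale very slowly near a compact orbit. Conjugations that almost commute
with an action are a familiar device in $C^1$ dynamics; see for instance \cite{BMNR}.

Let $\Z^2$ be the group of squares of units of a totally real cubic field, acting on $\T^3$ through the ring of integers.
Let $\rho$ be the suspension. In suitable coordinates $\sigma$ is diagonal with positive entries and determinant one. No
two of its three exponents are proportional, so $\ell=2$. If $b\ne1$ and $\chi_i(b)=0$, then $\chi_j(b)\neq0$ for $j\ne i$.
By Mautner's lemma, a $\rho(b^t)$-invariant function is invariant under translation along $E_{\chi_j}$. This flow is ergodic
on each torus fiber, so (E) holds.

The compact orbit of $0\in\T^3$ has a neighborhood $\T^2\times B$ with coordinates $(s,z)$. There the action is generated by
vector fields $Y_i=(e_i,L_iz)$, $i=1,2$, with $L_i$ diagonal and of trace zero. Take a smooth $\beta:\R\to[0,1]$ equal to $1$ on
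$(-\infty,-2]$ and to $0$ on $[-1,\infty)$. With the Euclidean norm, set
\[
\beta_n(z)=\beta\bigl(n^{-1}\log|z|\bigr),\qquad
\phi_n(s,z)=\bigl(s,e^{\beta_n(z)}z\bigr),
\]
and extend $\phi_n$ by the identity. We have
\[
|z|\,\|D\beta_n(z)\|+|z|^2\,\|D^2\beta_n(z)\|=O(1/n).
\]
So for large $n$ the map $\phi_n$ is a $C^\infty$ diffeomorphism, the derivatives of $\phi_n^{\pm1}$ are bounded independently of
$n$, and $\phi_n\to\id$ uniformly. Furthermore
\[
D\phi_n(Y_i)-Y_i\circ\phi_n=\bigl(0,\ e^{\beta_n}\,(D\beta_n\cdot L_iz)\,z\bigr)
\]
has $C^1$ norm $O(1/n)$. Composing with $\phi_n^{-1}$, we see that $(\phi_n)_*Y_i\to Y_i$ in $C^1$. Hence the foliations
$\cR_n=\phi_n(\cO)$ tend to $\cO$ in $C^1$.

Suppose that orbit equivalences $\phi_n'$ from $\cO$ to $\cR_n$ tend to the identity in $C^1$. By Theorem~\ref{main}(i), for large
$n$ the point $\phi_n'(x)$ lies in the plaque of $\phi_n(x)$. Near $z=0$ we have $\phi_n(s,z)=(s,ez)$, and therefore
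\[
\phi_n'(s,z)=\bigl(s+t,\ e\,\exp(t_1L_1+t_2L_2)\,z\bigr)
\]
for a continuous function $t=t(s,z)$. The derivative of the second component with respect to $z$, at $z=0$, has determinant $e^3$.
So it cannot tend to the identity, a contradiction. \qed

\end{document}
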